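# Completeness of generalized RVB wavefunctions. Exact results for the Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study resonating valence bond states whose bonds mix a covalent and an ionic part. Their accuracy for the Hubbard model had been tested at half filling on clusters of up to 16 sites, where it is good only for large $U$. We prove that these states span the whole singlet sector of any lattice if bonds may join any two sites and up to three bonds may be replaced by lone pairs. The lowest singlet is then reproduced exactly, for every $U$ and every size. At half filling three is the least possible number. Without lone pairs, the half-filled energy per site on hypercubic lattices is too high at large $U$ by an amount of exact order $U^{-3}$. With three or more holes and no lone pairs, the error in the total energy is bounded independently of the size. At finite doping the squared overlap with the lowest singlet is $1-O(U^{-2})$, again uniformly in the size.

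## 1. Introduction.

Much of what is known about the two-dimensional Hubbard model comes from trial wave functions. The lowest variational energies on large lattices are now obtained with neural network and tensor network states [1–3]. Their errors are estimated numerically, one lattice at a time. It is therefore useful to have a family of states whose error can be established by proof for all sizes.

Resonating valence bond (RVB) states [4] are natural candidates, since they are singlets by construction and describe the Heisenberg limit well when long bonds are included [5]. At finite $U$ each bond needs an ionic part, as in the classical treatments of the hydrogen molecule [6]. Such generalized RVB states were studied by Choi and Thorson [7], Messager and Richard [8], and Cicuta and Stramaglia [9].

Fano, Ortolani and Ziosi [10] compared them with exact ground states at half filling. On the $4\times4$ lattice they superposed all coverings whose bonds join the two sublattices. The overlap was 0.999 at $U=40$, but only 0.79 at $U=4$. Later, Dmitriev, Krivnov and Ovchinnikov [11] built special Hamiltonians whose exact ground states are made of the same bonds. We know of no result for the Hubbard model itself that determines the span of these states, or bounds their error on large two-dimensional lattices.

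The known way to reach completeness is the Rumer–Pauling basis [12]. It treats all ionic configurations independently, so the number of lone pairs (doubly occupied sites outside any bond) grows up to half the number of electrons.

In this work we prove the following.

1) With one common ionic–covalent ratio for all bonds, at most three lone pairs give completeness. One is enough when there are at least two holes. These numbers are optimal.

2) The family of ref. [10] has an extensive energy error at large $U$, whatever the range and ionicity of its bonds. We determine its order and give a local correction with no free parameter.

3) With at least three holes, the coverings alone reach the total energy up to a constant, for every $U$. At finite doping and large $U$, their overlap with the exact state stays close to one as the lattice grows.

All the results are analytical.

## 2. Formalism.

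The lattice is any finite graph with $N$ sites, each having at most $z$ neighbors. The Hamiltonian is

$$H=K+U\sum_i n_{i\uparrow}n_{i\downarrow},\qquad K=-\sum_{\langle ij\rangle}T_{ij},\qquad T_{ij}=\sum_\sigma(c^\dagger_{i\sigma}c_{j\sigma}+c^\dagger_{j\sigma}c_{i\sigma}).\tag{1}$$

There are $2m$ electrons, $1\le m\le N/2$, and $h=N-2m$ holes. We denote the singlet sector by $\mathcal S$ and the lowest energy in it by $E$. For a subspace $W$, $E(W)$ is the best variational energy in $W$.

As in ref. [10], we put $d_i^\dagger=c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}$ and

$$I^\dagger_{ij}=d_i^\dagger+d_j^\dagger,\qquad C^\dagger_{ij}=c^\dagger_{i\uparrow}c^\dagger_{j\downarrow}+c^\dagger_{j\uparrow}c^\dagger_{i\downarrow},\qquad A^\dagger_{ij}=xI^\dagger_{ij}+yC^\dagger_{ij}.\tag{2}$$

Unless stated otherwise, $x$ and $y$ are real, nonzero and the same for all bonds.

A *structure* is a product of $m-k$ bonds $A^\dagger_{ij}$ and $k$ lone pairs $d^\dagger_i$, all on different sites, applied to the vacuum. It leaves $h+k$ sites empty. A structure with $k=0$ is a *covering*. Let $V_k$ be the span of the structures with at most $k$ lone pairs. It is invariant under permutations of the sites, so the space group reduction of ref. [10] still applies.

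We use the Rumer theorem [12]. The products of operators $C^\dagger$ and $d^\dagger$ on disjoint sites span $\mathcal S$, and all linear relations among them follow from

$$C^\dagger_{ij}C^\dagger_{kl}+C^\dagger_{ik}C^\dagger_{jl}+C^\dagger_{il}C^\dagger_{jk}=0.\tag{3}$$

In particular $V_m=\mathcal S$.

We also use the usual contraction rules (compare ref. [10]). If $\langle\cdot\rangle_{ab}$ is the vacuum expectation over the sites $a,b$ only, then

$$\langle C_{ab}C^\dagger_{ia}C^\dagger_{bj}\rangle_{ab}=-C^\dagger_{ij},\qquad \langle I_{ab}I^\dagger_{ia}I^\dagger_{bj}\rangle_{ab}=I^\dagger_{ij},\qquad \langle C_{ab}C^\dagger_{ab}\rangle_{ab}=\langle I_{ab}I^\dagger_{ab}\rangle_{ab}=2.\tag{4}$$

The analogous products that mix $C$ and $I$ vanish. Three further tools are needed.

**i) A six-site identity.** For a set $B$ of four sites, let $\Sigma_B$ be the sum of the six products $d_i^\dagger d_j^\dagger$ with $i,j\in B$. Substituting $yC^\dagger=A^\dagger-xI^\dagger$ in (3) gives

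$$2x^2\,\Sigma_B=\sum\left[x\,(A^\dagger_{ij}I^\dagger_{kl}+I^\dagger_{ij}A^\dagger_{kl})-A^\dagger_{ij}A^\dagger_{kl}\right],\tag{5}$$

where the sum runs over the three pairings of $B$. Each term on the right has at most one lone pair.

Now take six sites $1,\dots,6$. Give each four-site subset $B$ the weight $w_B=\frac16,\ -\frac16$ or $\frac12$, according as it contains two, one or none of the sites $1,2$. Then

$$d_1^\dagger d_2^\dagger=\sum_B w_B\,\Sigma_B .\tag{6}$$

Indeed, on the right the coefficient of $d_1^\dagger d_2^\dagger$ is $6\cdot\frac16=1$. That of $d_1^\dagger d_3^\dagger$ is $\frac36-\frac36=0$, and that of $d_3^\dagger d_4^\dagger$ is $\frac16-\frac46+\frac12=0$. The other cases follow by symmetry.

**ii) A parity.** Let $F$ exchange the empty and the doubly occupied state on every site, leaving singly occupied sites unchanged. Both $I^\dagger_{ij}|0\rangle$ and $C^\dagger_{ij}|0\rangle$ are invariant under this exchange on their two sites. Hence every half-filled covering has $F=1$, whatever its bonds and ionicities.

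Write $K=K_++K_-+K_0$, where the three parts change the number of doubly occupied sites by $+1$, $-1$ and $0$. On one bond, $T_{ij}$ contributes $I^\dagger_{ij}|0\rangle\langle0|C_{ij}$ to $-K_+$, and its adjoint to $-K_-$. The rest of $T_{ij}$ acts as

$$c^\dagger_{i\sigma}|0\rangle\to c^\dagger_{j\sigma}|0\rangle,\qquad c^\dagger_{i\sigma}d^\dagger_j|0\rangle\to-d_i^\dagger c^\dagger_{j\sigma}|0\rangle ,\tag{7}$$

and likewise with $i,j$ exchanged. Therefore

$$FK_\pm F=K_\pm,\qquad FK_0F=-K_0.\tag{8}$$

Thus no superposition of half-filled coverings gains energy from the motion of empty or doubly occupied sites.

**iii) Two fermionic operators.** Define

$$Q_\sigma=\sum_i\left[x(1-n_{i,-\sigma})-y\,n_{i,-\sigma}\right]c_{i\sigma},\qquad G=Q_\downarrow Q_\uparrow .$$

Operators of this form are the supercharges of the $gl(2|1)$ model of Bracken, Gould, Links and Zhang [13]. They are not symmetries of (1). A direct calculation gives

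$$Q_\sigma A^\dagger_{ij}|0\rangle=0,\qquad Gd_i^\dagger|0\rangle=-xy|0\rangle,\qquad Gd_i^\dagger d_j^\dagger|0\rangle=-yA^\dagger_{ij}|0\rangle .\tag{9}$$

Put $J_{\tau\sigma}=\sum_ic^\dagger_{i\tau}c_{i\sigma}$, which equals $m\delta_{\tau\sigma}$ on $\mathcal S$, and $b=y^2-x^2$. Checking on the four states of a site, one finds

$$\{Q_\sigma,Q_\tau\}=0,\qquad [J_{\tau\sigma},Q_\rho]=-\delta_{\tau\rho}Q_\sigma,$$
$$\{Q_\sigma,Q_\tau^\dagger\}=\delta_{\sigma\tau}\left[x^2N+b(J_{\uparrow\uparrow}+J_{\downarrow\downarrow})\right]-bJ_{\tau\sigma}.\tag{10}$$

On states with $n$ electrons of spin $-\sigma$ this gives $\{Q_\sigma,Q_\sigma^\dagger\}=\kappa_n$, where

$$\kappa_n=x^2(N-n)+y^2n.$$

The operator $G$ is spin invariant, and $Q_\sigma G=0$.

Let $\mathcal K$ be the space of singlets annihilated by $Q_\uparrow$, and hence by $Q_\downarrow$. For $\phi\in\mathcal K$, Eq. (10) gives $Q_\uparrow Q_\downarrow^\dagger\phi=0$, so $GG^\dagger\phi=\kappa_m\kappa_{m+1}\phi$. Since $GG^\dagger$ is Hermitian and maps $\mathcal S$ into $\mathcal K$, the orthogonal projector of $\mathcal S$ onto $\mathcal K$ is

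$$\Pi=GG^\dagger/(\kappa_m\kappa_{m+1}).\tag{11}$$

Next consider $M=\sum_\sigma Q^\dagger_\sigma Q_\sigma$, and let $M\phi=\lambda\phi$ with $\phi\in\mathcal S$ and $\lambda\neq0$. Eq. (10) gives $GM\phi=2\kappa_mG\phi$, so $\lambda=2\kappa_m$ if $G\phi\ne0$. If $G\phi=0$, it gives

$$Q_\uparrow M\phi=\kappa_mQ_\uparrow\phi-bJ_{\downarrow\uparrow}Q_\downarrow\phi=\kappa_{m+1}Q_\uparrow\phi,$$

so $\lambda=\kappa_{m+1}$. Since $2\kappa_m\ge\kappa_{m+1}$, every singlet satisfies

$$\|(1-\Pi)\phi\|^2\le 2\|Q_\uparrow\phi\|^2/\kappa_{m+1}.\tag{12}$$

Finally, let $O=\sum_iO_i$, where $O_i$ is odd in the fermions, acts on $i$ and its neighbors, and has norm at most $a$. Distant terms anticommute, so

$$\|O\|^2\le\|\{O,O^\dagger\}\|\le C(z)\,a^2N.\tag{13}$$

From now on $C$ without site indices denotes a constant that may change from line to line.

## 3. Exact results and conclusions.

### Completeness

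**Theorem 1.** *Let $k_0=\max(1,3-h)$. On every lattice, and for all $x,y\neq0$, $V_{k_0}=\mathcal S$. If $N\ge5$, then $V_{k_0-1}\ne\mathcal S$.*

Thus $V_{k_0}$ contains the lowest singlet for every $U$. On a connected bipartite lattice with equal sublattices, at half filling and $U>0$, this is the unique ground state by Lieb's theorem [14]. The overlaps of ref. [10] become exactly 1.

*Proof.* A structure with $k>k_0$ has at least two lone pairs and at least four empty sites. Applying (6) and (5) on these six sites shows that it belongs to $V_{k-1}$. Descending from $V_m=\mathcal S$ proves the first statement. For the second we distinguish three cases.

i) Let $h\ge2$. By (9), $Q_\uparrow$ annihilates $V_0$. It does not annihilate $d_1^\dagger\cdots d_m^\dagger|0\rangle$.

ii) Let $N=6,\ h=0$, or $N=5,\ h=1$. Put

$$\Omega=(d_1^\dagger-d_2^\dagger)(d_3^\dagger-d_4^\dagger)(d_5^\dagger-d_6^\dagger)|0\rangle,$$

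omitting the last factor if $N=5$. Define a functional $f$ on products of $C^\dagger$ and $d^\dagger$ as follows: replace each $C^\dagger_{ij}$ by $-(x/y)I^\dagger_{ij}$, and take the scalar product with $\Omega$.

The replacement turns the left side of (3) into a multiple of $\Sigma_B$, which is symmetric in the four sites of $B$. Any four sites contain a pair in which $\Omega$ is antisymmetric. Hence $f$ respects all the relations (3) and is well defined on $\mathcal S$.

Now $f$ vanishes on every structure that contains a bond $A^\dagger$. Such structures span $V_{k_0-1}$ in both cases, while $f(\Omega)\neq0$.

iii) Let $h=0$ or $1$, with $N$ larger. Choose two sites $a,b$. Let $\Gamma$ apply $I_{ab}/x-C_{ab}/y$ and then keep the component with $a,b$ empty. It maps $\mathcal S$ onto the singlet sector of the other $N-2$ sites, with the same $h$, because $\Gamma C^\dagger_{ab}\chi=-(2/y)\chi$.

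The map $\Gamma$ also sends $V_k$ into $V_k$. By (4), it turns $A^\dagger_{ia}A^\dagger_{bj}$ into $A^\dagger_{ij}$ and annihilates $A^\dagger_{ab}$. If only $a$ is bonded, say to $i$, it transfers the lone pair or the vacancy from $b$ to $i$. If neither site is bonded, it removes a lone pair or gives zero.

So completeness of $V_k$ on $N$ sites implies completeness on $N-2$ sites. Iterating would contradict case ii). ∎

The equality $V_{k_0}=\mathcal S$ also holds for generic distance-dependent ratios $x/y$, as used in ref. [10]. On six sites the relations (5) form a $15\times15$ linear system for the products $d_i^\dagger d_j^\dagger$. Its determinant is a polynomial in the ratios, and by (6) it is nonzero when they are equal.

### Half filling without lone pairs

Let $W$ be the span of all half-filled coverings whose bonds join opposite sublattices, with arbitrary $x,y$ (zero included) on each bond of each covering. It contains all the trial states of ref. [10]. Let $W'\supset W$ be defined in the same way, with bonds between any two sites.

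**Theorem 2.** *Consider the half-filled periodic hypercubic lattice with coordination number $z$ and even side $L\ge6$. There are constants $C$ and $U_0$, depending only on $z$, such that for $U\ge U_0$*

$$\frac{3z}{U^3}-\frac{C}{U^4}\ \le\ \frac{E(W')-E}{N}\ \le\ \frac{E(W)-E}{N}\ \le\ \frac{C}{U^3}.\tag{14}$$

The proof is in the Appendix. The upper bound establishes, for the space $W$ on large lattices, the good strong coupling behaviour seen in ref. [10]. The lower bound shows that no choice of bond lengths or ionicities can improve its order. The cause is the parity (8), which lone pairs break.

Theorem 1 also gives states of finite range that lie below all of $W'$. Suppose $2\ell$ divides $L$. Cut the lattice into cubes of side $\ell$, and group these in adjacent pairs. At half filling the interaction equals $\frac U2\sum_i(n_i-1)^2$, and in this form the Hamiltonian of a cube is particle–hole symmetric.

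In one cube of each pair, take the lowest spin multiplet over all particle numbers. In the other take its particle–hole image, and couple the two to a singlet. This singlet is half filled, so it belongs to the space $V_3$ of the pair. Let $\Psi_\ell$ be the product over all pairs.

There are $zN/2\ell$ cut bonds. Each has norm 2 and zero expectation in $\Psi_\ell$, and $\Psi_\ell$ minimizes the rest of the Hamiltonian. Hence, for every $U$,

$$\langle H\rangle_{\Psi_\ell}-E\le zN/\ell .\tag{15}$$

The bond lengths and the number of independent coefficients depend only on $\ell$. For large $U$ and $\ell\ge U^3/2$, this state has lower energy than every state in $W'$.

### Lattices with holes

**Theorem 3.** *Let $h\ge3$, on any lattice, and let $\psi$ be a normalized lowest singlet.*

*(a) The coverings span exactly $\mathcal K$, that is, $V_0=\mathcal K$.*

*(b) For every real $U$, $E(V_0)-E\le C(1+|U|)$, where $C$ depends only on $z,x,y$.*

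*(c) Put $\delta=h/N$. There is a constant $C$, depending only on $z$, such that for $U\ge C/\sqrt\delta$ and $|x/y|\le1/U$,*

$$\max_{\phi\in V_0,\ \|\phi\|=1}|\langle\phi|\psi\rangle|^2\ \ge\ 1-\frac{C}{(1-\delta)\,U^2}.\tag{16}$$

The bound in (b) is on the total energy, so the energy per site is exact in the thermodynamic limit.

*Proof of (a).* Eq. (9) gives $V_0\subset\mathcal K$. Conversely, by (11) every $\phi\in\mathcal K$ has the form $G\chi$, where $\chi$ is a singlet with $h-2\ge1$ holes. By Theorem 1, $\chi$ is a combination of structures with at most two lone pairs. By (9), $G$ sends each of these to a multiple of a covering.

*Proof of (b).* Let $O$ be a polynomial of bounded degree, with bounded coefficients, in the operators $Q_\sigma/\sqrt N$, $c_{i\sigma}$ and their adjoints. By (13),

$$\|(H-E)O\psi\|=\|[H,O]\psi\|\le C(1+|U|).$$

The projector (11) is such a polynomial. It is therefore enough to find a singlet $\phi=O\psi$ for which $\|\Pi\phi\|$ is bounded below independently of $N$. We may assume $N$ large, since for bounded $N$ the claim follows from $\|H\|\le C(1+|U|)N$.

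Let $(\chi_\uparrow,\chi_\downarrow)$ be a doublet with $2m-1$ electrons, labelled so that each $\phi_i=\sum_\sigma c^\dagger_{i\sigma}\chi_\sigma$ is a singlet. Then $\sum_\tau J_{\tau\sigma}\chi_\tau=(m-2)\chi_\sigma$, and so

$$\sum_i\|\phi_i\|^2=(N-m+2)\left(\|\chi_\uparrow\|^2+\|\chi_\downarrow\|^2\right).\tag{17}$$

By (12), every singlet obeys $\|(1-\Pi)\phi\|\le C_1\|Q_\uparrow\phi\|/\sqrt N$, with $C_1=\sqrt2/\min(|x|,|y|)$. Put

$$\alpha=\frac{\|G\psi\|}{N},\qquad \beta=\frac{\|Q_\uparrow\psi\|}{\sqrt N},\qquad \beta_0=\frac1{2C_1},\qquad\alpha_0=\frac{\beta_0}{4C_1}.$$

There are three cases.

i) If $\beta\le\beta_0$, take $\phi=\psi$. Then $\|\Pi\phi\|\ge1/2$.

ii) If $\beta>\beta_0$ and $\alpha\le\alpha_0$, take $\chi_\sigma=Q_\sigma\psi/\sqrt N$. By (17), some $\phi=\phi_i$ has $\|\phi\|\ge\beta$. Moving $Q_\uparrow$ past $c^\dagger_{i\sigma}$ gives $\|Q_\uparrow\phi\|\le C+\alpha\sqrt N$. Hence $\|\Pi\phi\|\ge\beta_0/2$ for large $N$.

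iii) If $\alpha>\alpha_0$, put $\chi=G\psi/N$, and take $\chi_\uparrow=c^\dagger_{j\downarrow}\chi$, $\chi_\downarrow=-c^\dagger_{j\uparrow}\chi$. Summing (17) over $j$ gives

$$\sum_{i,j}\|\phi_i\|^2=2(N-m+2)(N-m+1)\alpha^2.$$

So some choice of $i,j$ gives $\|\phi\|\ge\alpha/\sqrt2$. Since $Q_\uparrow\chi=0$, we have $\|Q_\uparrow\phi\|\le C$. Hence $\|\Pi\phi\|\ge\alpha_0/2$ for large $N$.

*Proof of (c).* Let $E'$ be the lowest spin-$\frac12$ energy with $2m-1$ electrons. Let $(\chi_\uparrow,\chi_\downarrow)$ be a corresponding doublet, with $\sum_\sigma\|\chi_\sigma\|^2=1$. Consider the singlets

$$\xi_i=\sum_\sigma(1-n_{i,-\sigma})c^\dagger_{i\sigma}\chi_\sigma .$$

The sum $n_0=\sum_i\|\xi_i\|^2$ is the mean number of empty sites in the doublet, so $n_0\ge h$. The operators $(1-n_{i,-\sigma})c^\dagger_{i\sigma}$ commute with the interaction. Therefore

$$(E-E')\|\xi_i\|^2\le\langle\xi_i|H-E'|\xi_i\rangle\le C\|\xi_i\|.$$

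Summing over $i$ gives $E-E'\le C\sqrt{N/n_0}\le C/\sqrt\delta$.

Now put $q=\sum_in_{i\downarrow}c_{i\uparrow}$. The state $q\psi$ has spin $\frac12$, and $[H,q]=-Uq+[K,q]$. Using (13),

$$(E'-E)\|q\psi\|^2\le\langle q\psi|H-E|q\psi\rangle\le-U\|q\psi\|^2+C\sqrt N\,\|q\psi\|.$$

For $U\ge2C/\sqrt\delta$ this gives $\|q\psi\|\le2C\sqrt N/U$. It follows that

$$\|Q_\uparrow\psi\|\le|x|\sqrt N+|y|\,\|q\psi\|\le C|y|\sqrt N/U.$$

Inserting this in (12), with $\kappa_{m+1}\ge y^2N(1-\delta)/2$, proves (16). ∎

In conclusion, generalized RVB states with a single ionicity become exact once bonds of every type and at most three lone pairs are allowed. Without lone pairs, the half-filled states have an error per site of order $U^{-3}$ at large $U$. With three or more holes, the error per site vanishes as the lattice grows.

These are statements about variational spaces. The exact expansion still has exponentially many coefficients, and we give no efficient way to find them and no numerical energies to compare with refs. [1–3]. We have not determined $E(V_1)$ and $E(V_2)$ at half filling, or $E(V_0)$ for one and two holes. It also remains open whether the error in Theorem 2 is extensive at every $U$.

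## Appendix

We prove Theorem 2. Constants depend only on $z$.

**Local sums.** Call a site a *defect* if it is empty or doubly occupied, and put $D=\frac12\sum_i(n_i-1)^2$. At half filling $H=K+UD$, and $FDF=D$.

A *local sum* is an operator $O=\sum_iO_i$ whose terms are even in the fermions, have bounded norm, and act within balls of bounded radius. It has norm $O(N)$, and commutators of local sums are local sums. This controls all the Taylor remainders below.

Let $p_i$ project on the states with no defect in the ball of $O_i$. If a normalized state has $\langle D\rangle=N\rho$, then $\sum_i\langle1-p_i\rangle\le CN\rho$. The Schwarz inequality gives

$$\langle O\rangle=\sum_i\langle p_iO_ip_i\rangle+O(N\sqrt\rho).\tag{A1}$$

The error is $O(N\rho)$ if each $O_i$ commutes with $D$. We call the sum on the right the *defect-free part*.

**Strong coupling.** We use the standard generator $S=(K_+-K_-)/U$ [15]. Since $[S,UD]=-K_+-K_-$,

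$$e^SHe^{-S}=UD+K_0+[S,K_0]+U^{-1}[K_+,K_-]+U^{-2}O_3+O(NU^{-3}),$$

where $O_3$ is a local sum of products of three hops.

The defect-free parts of $K_0$ and $[S,K_0]$ vanish. So does that of $O_3$, because three hops change the number of electrons on a sublattice.

Let $P_{ij}$ project on $C^\dagger_{ij}|0\rangle$, and put $P=\sum_{\langle ij\rangle}P_{ij}$. The defect-free part of $[K_+,K_-]$ is that of $-4P$. Thus, for a normalized state $\phi$ with $\langle D\rangle_\phi=N\rho$,

$$\langle H\rangle_{e^{-S}\phi}=UN\rho-\frac4U\langle P\rangle_\phi+O\!\left(N\left(\rho+\frac{\sqrt\rho}U+\frac1{U^3}\right)\right).\tag{A2}$$

Since $C\sqrt\rho/U\le U\rho/4+C^2/U^3$, for large $U$ this implies

$$\langle H\rangle_{e^{-S}\phi}\ge\frac12UN\rho-\frac4U\langle P\rangle_\phi-\frac{CN}{U^3}.\tag{A3}$$

Let $\Lambda$ be the largest eigenvalue of $P$ on states without defects. Defects only remove nonnegative terms from $P$, so $P\le\Lambda$ on all states. The Néel state gives $\Lambda\ge zN/4$.

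**Upper bound.** The eigenvalue $\Lambda$ belongs to the Heisenberg ground state $\phi_0$, which is a singlet [16]. Arrange the sites on a circle so that the two sublattices alternate. The noncrossing Rumer diagrams then have only bonds between opposite sublattices, so $\phi_0\in W$.

The space $W$ is spanned by products of $I^\dagger$ and $C^\dagger$ on such bonds. By (4) it is invariant under $K_\pm$, so $e^{-S}\phi_0\in W$. From (A2) and (A3),

$$E(W)\le-\frac{4\Lambda}U+\frac{CN}{U^3},\qquad E\ge-\frac{4\Lambda}U-\frac{CN}{U^3}.\tag{A4}$$

This proves the upper bound in (14).

**The missing process.** Let $\tau=(i,j,k)$ be three consecutive sites along an axis. There are $zN/2$ such triples. Since $L\ge6$, the site $j$ is the only common neighbor of $i$ and $k$.

Acting on a region without defects, $K_0K_+$ can create defects at $i$ and $k$ in exactly two ways. It creates a pair on $ij$ or on $jk$, and then moves the defect at $j$ outward. By (7), the sum of the two contributions is the three-site operator

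$$Y_\tau^\dagger=\sum_\sigma(d_i^\dagger-d_k^\dagger)c^\dagger_{j\sigma}|0\rangle\langle u_\sigma|,\qquad |u_\sigma\rangle=(C^\dagger_{ij}c^\dagger_{k\sigma}-C^\dagger_{jk}c^\dagger_{i\sigma})|0\rangle .$$

It is spin invariant and odd under $F$. Since $\langle u_\sigma|u_\sigma\rangle=6$, the operator $R_\tau=Y_\tau Y_\tau^\dagger$ is 12 times the projector on the doublet $u_\sigma$.

On three singly occupied sites, $P_{ij}+P_{jk}$ has eigenvalue $\frac32$ on this doublet. Its other eigenvalues are $\frac12$ and $0$. Hence on such triples

$$R_\tau\ge12(P_{ij}+P_{jk})-6.$$

Each bond lies in two triples, so $R=\sum_\tau R_\tau$ satisfies

$$\langle R\rangle\ge24\langle P\rangle-3zN-CN\rho.\tag{A5}$$

**Lower bound.** Let $\psi$ be a normalized minimizer in $W'$, so that $F\psi=\psi$, and put $\phi=e^S\psi$. Comparing (A3) with (A4) gives

$$\rho\le C/U^4,\qquad \langle P\rangle_\phi\ge\Lambda-CN/U^2.$$

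By (A5),

$$\langle R\rangle_\phi\ge3zN-CN/U^2.\tag{A6}$$

Put $Y=\sum_\tau Y_\tau$ and $X=(Y^\dagger-Y)/U^2$. The corrected state $e^X\psi$ is a normalized half-filled singlet, with energy

$$\langle H\rangle_{e^X\psi}=\langle H\rangle_\psi+\langle[H,X]\rangle_\psi+\tfrac12\langle[[H,X],X]\rangle_\psi+O(NU^{-5}).$$

Since $X$ is odd under $F$ and $H-K_0$ is even, the linear term is

$$\langle[K_0,X]\rangle_\psi=\langle[K_0,X]\rangle_\phi+\langle[S,[K_0,X]]\rangle_\phi+O(NU^{-4}).$$

The operator $[K_0,X]$ changes $D$, so its defect-free part is zero. By (A1) its expectation is $O(N\sqrt\rho/U^2)=O(NU^{-4})$.

In the defect-free part of $[S,[K_0,X]]$, the only surviving products are $-U^{-3}Y_\tau K_0K_+$ and their adjoints. By the construction of $Y_\tau$, each gives $-U^{-3}R_\tau$. The linear term is therefore

$$-2U^{-3}\langle R\rangle_\phi+O(NU^{-4}).$$

In the quadratic term, $K$ contributes $O(NU^{-4})$, and

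$$\tfrac12[[UD,X],X]=U^{-3}[Y,Y^\dagger].$$

Different triples have different pairs of end points, so the defect-free part of $[Y,Y^\dagger]$ is that of $R$. Replacing $\psi$ by $\phi$ costs $O(NU^{-4})$. The quadratic term is therefore $U^{-3}\langle R\rangle_\phi+O(NU^{-4})$.

Adding the two terms and using (A6),

$$E\le\langle H\rangle_{e^X\psi}\le E(W')-\frac{3zN}{U^3}+\frac{CN}{U^4}.$$

This is the lower bound in (14). ∎
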